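\documentclass[pra, twocolumn, floatfix]{revtex4}
\usepackage{amsmath, amsfonts, amssymb}

\def\la{\langle}
\def\ra{\rangle}
\def\im{\textrm{i}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\St{S_{\text{tel}}}
\def\Ic{I_{\text{coh}}}
\def\Gp{\Gamma_{\text{p}}}

\begin{document}

\title{Narrow Spectral Feature In The Resonance Fluorescence Of Arbitrary Blinking Emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the narrow peak which electron shelving adds to a resonance fluorescence spectrum, without assuming a random telegraph model. For a driven two-level transition we obtain the spectrum in closed form for all decay rates, detunings and distributions of the dark periods. This yields the exact width and intensity of the peak in the three-level atom. For radiative shelving with any number of bright and dark levels, we prove an explicit error bound for the telegraph spectrum at every frequency. No condition on the time scales of the dark levels is needed. If $\epsilon$ is the shelving rate times the relaxation time of the bright levels, the integrated error is of order $\epsilon\ln(1/\epsilon)$, and this order is optimal. A weaker bound covers coherent shelving. Finally we show that any stationary light beam with an elastic line and long dark periods has a narrow inelastic component. Its intensity is at least the telegraph value, and it can be much larger for the same photon counting statistics.
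\end{abstract}

\maketitle

\section{Introduction}
The fluorescence spectrum of a laser-driven two-level atom consists of an elastic line and a broad inelastic part \cite{mollow}. A weak coupling to a metastable level interrupts the emission by long dark periods \cite{ctd,pk98}. In \cite{hp95,gkk95} it was found that this electron shelving also produces a very narrow inelastic peak at the laser frequency. The peak was explained by a random telegraph model, in which the elastically scattered field is switched on and off \cite{hp95}, and it was observed with a single ion \cite{bt00}.

Evers and Keitel \cite{ek02} studied the three-level atom whose metastable level is reached and left by radiative decays. They obtained the height and the width of the peak to leading order in the small decay rates. Taking the telegraph model as given, they calculated the peak intensity as the difference between the elastic intensities without and with shelving. They also argued that the model should apply to any atomic structure with long bright and dark periods.

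In \cite{cb16}, an approximate expression for the whole spectrum of this atom was derived at zero detuning, and \cite{ra18} followed the formation of the peak in time. Related peaks arise from slowly fluctuating environments \cite{budini,bm23}. A general justification of classical jump models is given by the theory of metastability \cite{mac16,mac21}. It starts from a separation between fast and slow eigenvalues of the full master equation, and bounds the absolute error of correlation functions in the time domain. Such a separation need not exist, as the dark periods of many emitters are spread over many decades \cite{frantsuzov}. Moreover, a small error which persists for a long time may change a narrow spectral feature considerably.

In this paper, we replace the telegraph assumption by a derivation. We first solve the atom of \cite{ek02} in closed form, with an arbitrary distribution of the dark periods. Our main result, Eqs.~(\ref{pointwise}) and (\ref{integrated}), is an error bound of optimal order for the telegraph spectrum, valid for radiative shelving in level schemes of any size. We then decide in which sense the model is independent of the atomic structure. It holds for every weak coupling to the dark levels if the bright levels relax to a unique state, Eq.~(\ref{general}). Without any assumption on the source it can fail, but it still gives a sharp lower bound for the peak intensity, Eq.~(\ref{universal}).

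Section \ref{sec-prelim} introduces the systems and eliminates the dark levels. Section \ref{sec-calc} contains the exact solution and the error bounds. In section \ref{sec-origin} we trace the peak to the dark periods, first for general couplings and then for general light beams. Section \ref{sec-disc} summarizes the results and their limits.

\section{\label{sec-prelim}Preliminary considerations}
In this section we express the spectrum by quantities which refer to the bright levels only. No approximation is made beyond the master equation.

\subsection{System of interest}
We consider an atom with finitely many levels and a time independent Lindblad generator $\cL$ in the rotating frame. The levels are divided into bright and dark ones, and $P$ projects onto the bright ones. An operator $X$ is called bright if $X=PXP$. The observed field is proportional to a bright operator $\sigma$.

Up to the end of section \ref{sec-calc}, the shelving is radiative. By this we mean that the Hamiltonian commutes with $P$, and that each jump operator leads from one of the two groups of levels into one of them. The dynamics among the dark levels is arbitrary, except that every dark period ends.

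The simplest example is the atom of \cite{ek02}. Its bright levels $|1\ra$ and $|3\ra$ have the Hamiltonian ($\hbar=1$)
\begin{equation}
V=\Delta|1\ra\la1|-\frac{\Omega}{2}\left(|3\ra\la1|+|1\ra\la3|\right),
\end{equation}
and $\sigma=|1\ra\la3|$. Level $|3\ra$ decays to $|1\ra$ with rate $2\gamma$ and to the dark level $|2\ra$ with rate $2\gamma_3$. Level $|2\ra$ decays to $|1\ra$ with rate $2\gamma_2$. We write $\Gamma=\gamma+\gamma_3$.

\subsection{Dynamical equations}
The bright and dark blocks of the density matrix obey
\begin{align*}
\dot\rho_B&=\mathcal N\rho_B+\mathcal J_{\text{in}}\rho_D,&
\dot\rho_D&=\mathcal D\rho_D+\mathcal J_{\text{out}}\rho_B .
\end{align*}
The maps $\mathcal J$ describe the jumps between the two groups, and $\mathcal N$ and $\mathcal D$ include the corresponding losses. A dark period of length $t$ is described by the completely positive map
\begin{equation}
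\cK_t=\mathcal J_{\text{in}}\,e^{t\mathcal D}\mathcal J_{\text{out}},\qquad
\cK=\int_0^\infty\cK_t\,dt,
\end{equation}
as in the theory of quantum semi-Markov processes \cite{semi}.

The Lindblad generator $\cL_0=\mathcal N+\cK$ belongs to an atom whose dark periods are shrunk to zero length. We call it the reference atom, and assume that it relaxes to a unique and invertible steady state $\rho_0$. The shelving rate $r>0$, the probability density $f$ of the dark periods and their mean length are
\begin{equation*}
r=\tr\cK\rho_0,\quad f(t)=\frac{\tr\cK_t\rho_0}{r},\quad
\tau_D=\int_0^\infty\! tf(t)\,dt .
\end{equation*}
In a steady state, $\rho_D=-\mathcal D^{-1}\mathcal J_{\text{out}}\rho_B$ and hence $\cL_0\rho_B=0$. With $\tr e^{t\mathcal D}\mathcal J_{\text{out}}\rho_0=r\int_t^\infty f$, normalization gives
\begin{equation}
\rho_B^{ss}=\alpha\rho_0,\qquad \alpha=\frac1{1+r\tau_D}. \label{steady}
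\end{equation}

\subsection{Observables of interest}
Frequencies $\omega$ are measured from the laser frequency. A hat denotes the Laplace transform, and a star denotes a map in the Heisenberg picture. The normalized spectrum is the Fourier transform of $g(t)=\la\sigma^\dagger(0)\sigma(t)\ra/\la\sigma^\dagger\sigma\ra$. Its inelastic part is
\begin{equation}
S(\omega)=\frac1\pi\re\hat g(-\im\omega),\qquad \omega\ne0 .
\end{equation}
For the reference atom we write $g_0$ and $S_0$, and
\begin{equation*}
d=\tr\rho_0\sigma,\quad n_0=\tr\rho_0\sigma^\dagger\sigma,\quad I_0=|d|^2/n_0 .
\end{equation*}
By Eq.~(\ref{steady}), the elastic line has the relative intensity
\begin{equation}
\Ic=\alpha I_0 . \label{sumrule}
\end{equation}
Thus the dark periods remove exactly $(1-\alpha)I_0$ from the elastic line of the reference atom. For the resonant three-level atom, this difference appears in \cite{cb16}.

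On bright operators we use the scalar product $\la X,Y\ra=\tr(\rho_0X^\dagger Y)$, with the norm $\|X\|$. The quantum regression theorem and the elimination of the dark block yield
\begin{align}
\hat g(s)&=\frac1{n_0}\left\la\sigma,[s-\cL_0^*+\cM(s)]^{-1}\sigma\right\ra, \label{resolvent}\\
\cM(s)&=\int_0^\infty(1-e^{-st})\,\cK_t^*\,dt .\nonumber
\end{align}

We will compare this with a classical telegraph signal which is switched off at the rate $r$ and has off times with density $f$. By renewal theory \cite{cox}, its probability to be on at time $t$, if it was on at time zero, has the transform $1/p(s)$ with
\begin{equation}
p(s)=s+r[1-\hat f(s)] .
\end{equation}
The telegraph model therefore predicts $S=S_0+\St$, where
\begin{equation}
\St(\omega)=\frac{I_0}{\pi}\re\frac1{p(-\im\omega)} . \label{tel}
\end{equation}
The rational function $p$ has positive real part for $\re s\geq0$, $s\neq0$, and $p'(0)=1/\alpha$. Hence $1/p-\alpha/s$ has no pole in this half plane. It behaves as $(1-\alpha)/s$ at infinity, so that $\int\St\,d\omega=(1-\alpha)I_0$. For exponential dark periods, $\St$ is the Lorentzian of half width $r+1/\tau_D$ known from \cite{hp95,ek02}.

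\section{\label{sec-calc}Calculation of the spectra}
We first evaluate the spectrum exactly for two bright levels. Then we treat arbitrary level schemes, and use the exact solution to show that the resulting bounds have the correct order.

\subsection{Exact solution for two bright levels}

\subsubsection{Arbitrary dark periods}
We replace level $|2\ra$ by any set of dark levels which is entered from $|3\ra$ and left towards $|1\ra$. Then $\cK_tX=2\gamma_3f(t)X_{33}|1\ra\la1|$, and the reference atom is a two-level atom with decay rate $2\Gamma$.

We have $g(t)=X_{31}(t)$, where $X(t)=e^{t\cL}(\rho^{ss}\sigma^\dagger)/\rho^{ss}_{33}$. With $w=X_{11}-X_{33}$, the equations of motion contain
\begin{align*}
\dot X_{31}&=-(\Gamma-\im\Delta)X_{31}+\im\Omega w/2,\\
\dot X_{13}&=-(\Gamma+\im\Delta)X_{13}-\im\Omega w/2,\\
\dot X_{33}&=-2\Gamma X_{33}-\im\Omega(X_{31}-X_{13})/2 .
\end{align*}
Their stationary form fixes the nonzero initial values,
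\begin{equation}
X_{31}(0)=1,\quad
X_{11}(0)=\frac{\rho^{ss}_{13}}{\rho^{ss}_{33}}=\frac{2(\Gamma-\im\Delta)}{\im\Omega}. \label{initial}
\end{equation}
The trace of the dark block has the transform $m\hat X_{33}$, where
\begin{equation}
m(s)=2\gamma_3[1-\hat f(s)]/s .
\end{equation}
Since the total trace is conserved, $\hat w=X_{11}(0)/s-(2+m)\hat X_{33}$. In terms of $z=s+\Gamma$ and $v=\im\Omega\hat w/2$, we thus have
\begin{align*}
(z-\im\Delta)\hat g&=1+v,\qquad (z+\im\Delta)\hat X_{13}=-v,\\
(s+2\Gamma)\hat X_{33}&=-\im\Omega(\hat g-\hat X_{13})/2,\\
1+v&=(z-\im\Delta)/s-\im\Omega(1+m/2)\hat X_{33}.
\end{align*}
The first line gives $\hat g-\hat X_{13}=(2z\hat g-1)/(z+\im\Delta)$. Inserting this in the other two and solving for $\hat g$ yields
\begin{equation}
\hat g(s)=\frac1s-\frac{\Omega_s^2\,(s+2\Gamma)}{2s\left[(s+2\Gamma)(z^2+\Delta^2)+\Omega_s^2z\right]}, \label{exact1}
\end{equation}
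with $\Omega_s^2=\Omega^2[1+m(s)/2]$. This is Mollow's result \cite{mollow} with a frequency dependent Rabi frequency. It is real for real $s$, so the spectrum is symmetric for every detuning and every $f$.

To compare with the telegraph model, we define
\begin{align*}
h(s)&=\frac{(s+2\Gamma)(z^2+\Delta^2)}{z},\qquad
n(s)=\frac{\Omega^2}{2[\Omega^2+h(s)]},\\
c(s)&=[1-2n(s)]\,\frac{s+2\Gamma}{2z},
\end{align*}
for which $n(0)=n_0$ and $c(0)=I_0$. Using $\Omega_s^2/(h+\Omega_s^2)=1-(1-2n)/(1+mn)$, we find
\begin{equation}
\hat g(s)=\frac1{2(s+\Gamma)}+\frac{c(s)}{s+2\gamma_3n(s)[1-\hat f(s)]} . \label{exact2}
\end{equation}
The second term has the telegraph form $I_0/p(s)$, but its amplitude and its shelving rate depend on the frequency. Eqs.~(\ref{exact1}) and (\ref{exact2}) hold for all values of the parameters.

\subsubsection{Width and intensity of the peak}
For the three-level atom, $\hat f=2\gamma_2/(s+2\gamma_2)$. The narrow peak is the Lorentzian which belongs to a real pole $s=-\Gp$ of Eq.~(\ref{exact2}), and its intensity is the residue. Thus
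\begin{align}
\Gp&=2\gamma_2+2\gamma_3\,n(-\Gp), \label{width}\\
I_{\text{peak}}&=\left(1-\frac{2\gamma_2}{\Gp}\right)\frac{c(-\Gp)}{1+2\gamma_3\,n'(-\Gp)} . \label{weight}
\end{align}
This pole exists for all $\Omega\neq0$ and all $\Delta$ as soon as $4\gamma_2+\gamma_3\le\gamma$. To see this, let $-\Gamma/2\le s\le0$. Then $0<n<1/2$ and
\begin{equation*}
\left|\frac{h'}h\right|=\left|\frac1{s+2\Gamma}+\frac{z^2-\Delta^2}{z(z^2+\Delta^2)}\right|\le\frac8{3\Gamma},
\end{equation*}
so that $|n'|=n(1-2n)|h'/h|\le1/(3\Gamma)$. The right hand side of Eq.~(\ref{width}) therefore maps $[0,\Gamma/2]$ into itself with a Lipschitz constant of at most $1/3$. There is exactly one solution in this interval. It lies between $2\gamma_2$ and $2\gamma_2+\gamma_3$, and $I_{\text{peak}}$ is positive.

For $\gamma_2,\gamma_3\ll\gamma$ we recover the results $\Gp\approx r+1/\tau_D$ and $I_{\text{peak}}\approx(1-\alpha)I_0$ of \cite{ek02}. For general rates, \cite{ek02} uses the difference $I_{\text{diff}}$ between the elastic intensity at $\gamma_3=0$ and $\Ic$. This deviates from Eq.~(\ref{weight}) already in first order. For example, $\Delta=0$ and $\Omega\to\infty$ give $\Gp\to2\gamma_2+\gamma_3$ and $c\sim(s+2\Gamma)^2/(2\Omega^2)$, and thus
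\begin{equation}
\frac{I_{\text{diff}}}{I_{\text{peak}}}\to
\frac{\gamma^2-4\gamma\gamma_2-2\gamma_2\gamma_3}{(\gamma-\gamma_2+\gamma_3/2)^2}.
\end{equation}
At $\gamma_2=\gamma_3=\gamma/10$, this ratio is $0.64$.

\subsection{\label{sec-arbitrary}Arbitrary level structure}
We now return to Eq.~(\ref{resolvent}). By the Kadison--Schwarz inequality and the stationarity of $\rho_0$, the maps $e^{t\cL_0^*}$ are contractions in our norm. They fix the unit vector $P$ and preserve its orthogonal complement $P^\perp$. On $P^\perp$ we define
\begin{equation}
R(s)=(s-\cL_0^*)^{-1},\qquad \tau=\sup_\omega\|R(-\im\omega)\| .
\end{equation}
Thus $\tau$ is the relaxation time of the reference atom. The strength of the shelving is measured by the smallest number $\kappa$ with
\begin{equation}
\cK^*P\le\kappa P,\qquad \cK\rho_0\le\kappa\rho_0 . \label{kappa}
\end{equation}
In particular, $r\le\kappa$. Our only smallness assumption is
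\begin{equation}
\epsilon=\kappa\tau<1/4 .
\end{equation}
The dark levels enter $\epsilon$ only through the time-integrated map $\cK$. Their number and their lifetimes play no role.

For the two bright levels considered above, $\det\rho_0=n_0^2$. Hence $\rho_0-n_0|1\ra\la1|\ge0$, and $\kappa=2\gamma_3$.

\subsubsection{Error at a given frequency}
Let $s=-\im\omega\ne0$, $\zeta_t=1-e^{-st}$ and $u=\re p(s)>0$. Since $|\zeta_t|^2=2\re\zeta_t$, we have
\begin{equation}
\int_0^\infty|\zeta_t|^2\,rf(t)\,dt=2u,\qquad \pi\St=\frac{I_0u}{|p|^2}. \label{u}
\end{equation}
A Kraus decomposition of $\cK_t$ and the Cauchy--Schwarz inequality give
\begin{equation*}
|\la X,\cK_t^*Y\ra|^2\le\tr[\rho_0X^\dagger(\cK_t^*P)X]\;\tr[(\cK_t\rho_0)Y^\dagger Y].
\end{equation*}
By Eq.~(\ref{kappa}), the time integrals of the two factors are at most $\kappa\|X\|^2$ and $\kappa\|Y\|^2$. For $X=P$ or $Y=P$, the respective factor equals $rf(t)$. We now apply the Cauchy--Schwarz inequality to the time integral in $\cM$, using $|\zeta_t|\le2$ or Eq.~(\ref{u}). The result is
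\begin{equation}
\|\cM\|\le2\kappa,\qquad \|\cM P\|,\ \|\cM^\dagger P\|\le\sqrt{2\kappa u}. \label{sector}
\end{equation}
This is the decisive step. The coupling between the slow variable $P$ and the fast variables is controlled by the same quantity $u$ which determines the telegraph line, however small $u$ may be. Estimates of this kind are known as sector conditions for Markov processes \cite{klo}.

We choose the phase of $\sigma$ such that
\begin{equation*}
\sigma/\sqrt{n_0}=\sqrt{I_0}\,P+\xi,\quad \xi\in P^\perp,\quad\|\xi\|^2=1-I_0 .
\end{equation*}
Then $\pi S_0=\re\la\xi,R\xi\ra$. Let $\mathcal Q$ be the projection onto $P^\perp$, and put $m_1=\mathcal Q\cM P$, $m_2=\mathcal Q\cM^\dagger P$ and $\tilde R=(R^{-1}+\mathcal Q\cM\mathcal Q)^{-1}$. As $s+\la P,\cM P\ra=p$, block inversion of Eq.~(\ref{resolvent}) gives
\begin{equation}
\hat g=\la\xi,\tilde R\xi\ra+\frac{(\sqrt{I_0}-b_1)(\sqrt{I_0}-b_2)}{p-\theta}, \label{schur}
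\end{equation}
where
\begin{equation*}
b_1=\la\xi,\tilde Rm_1\ra,\quad b_2=\la m_2,\tilde R\xi\ra,\quad\theta=\la m_2,\tilde Rm_1\ra .
\end{equation*}

We abbreviate $y_1=\|R^\dagger\xi\|$ and $y_2=\|R\xi\|$, and introduce the background function
\begin{equation}
B(\omega)=\frac{y_1^2+y_2^2}{2\pi\tau}\le\frac{\tau(1-I_0)}\pi , \label{B}
\end{equation}
which depends on the reference atom only. Note that $y_1y_2\le\pi\tau B$ and $y_1+y_2\le2\sqrt{\pi\tau B}$. The Neumann series for $\tilde R$ and Eq.~(\ref{sector}) show that
\begin{gather*}
|b_j|\le\frac{\sqrt{2\kappa u}\,y_j}{1-2\epsilon},\qquad
|\theta|\le\frac{2\epsilon u}{1-2\epsilon},\\
|\la\xi,(\tilde R-R)\xi\ra|\le\frac{2\kappa y_1y_2}{1-2\epsilon}.
\end{gather*}
Because $u\le|p|$, we have $|p-\theta|\ge|p|(1-4\epsilon)/(1-2\epsilon)$. In particular, all inverses used above exist. The corrections to $\la\xi,R\xi\ra+I_0/p$ in Eq.~(\ref{schur}) then satisfy
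\begin{align*}
\left|\frac{I_0}{p-\theta}-\frac{I_0}p\right|&\le\frac{2\pi\epsilon\,\St}{1-4\epsilon},\\
\frac{\sqrt{I_0}\,(|b_1|+|b_2|)}{|p-\theta|}&\le\frac{\pi\sqrt{8\epsilon\,\St B}}{1-4\epsilon},\\
|\la\xi,(\tilde R-R)\xi\ra|+\frac{|b_1b_2|}{|p-\theta|}&\le\frac{4\pi\epsilon B}{1-4\epsilon}.
\end{align*}
Adding them, we obtain for every $\omega\ne0$
\begin{equation}
\boxed{\,|S-S_0-\St|\le\frac{2\epsilon\St+\sqrt{8\epsilon\,\St B}+4\epsilon B}{1-4\epsilon}\,} \label{pointwise}
\end{equation}
The relative error of the telegraph spectrum is thus $O(\sqrt\epsilon)$ wherever $(S_0+\St)/\tau$ is bounded from below. It is $O(\epsilon)$ where $\St\ge\tau/\epsilon$. This holds however narrow or structured the peak is. The background term cannot be dropped, since Eq.~(\ref{exact1}) gives $S=O(\omega^{-4})$ in the far wings, whereas $\St$ falls off only as $\omega^{-2}$.

\subsubsection{Integrated error}
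To integrate $B$, we borrow a step from the proof of the Gearhart--Pr\"uss theorem \cite{en}. The resolvent identity gives $\|R(s)\xi\|\le2\|R(s+1/\tau)\xi\|$ for imaginary $s$. By Plancherel's theorem,
\begin{equation*}
\int y_2^2\,d\omega\le8\pi\int_0^\infty\! e^{-2t/\tau}\|e^{t\cL_0^*}\xi\|^2dt\le4\pi\tau\|\xi\|^2 .
\end{equation*}
The same holds for $y_1$, so $\int B\,d\omega\le4(1-I_0)$. Together with $\int\St\,d\omega\le I_0$, the first and the last term in the numerator of Eq.~(\ref{pointwise}) integrate to at most $16\epsilon$.

For $|\omega|\ge2\kappa$ we have $|p|\ge|\omega|-r\ge|\omega|/2$ and $u\le2\kappa$, and thus
\begin{equation}
\St\le\frac{8\kappa I_0}{\pi\omega^2}. \label{wing}
\end{equation}
We split $\int\sqrt{\St B}\,d\omega$ at $|\omega|=2\kappa$ and $|\omega|=1/\tau$, and use $I_0(1-I_0)\le1/4$. By the Cauchy--Schwarz inequality and Eq.~(\ref{B}), the inner range contributes at most $\sqrt{\epsilon/\pi}$. In the middle range, Eqs.~(\ref{B}) and (\ref{wing}) bound the integrand by $\sqrt{2\epsilon}/(\pi|\omega|)$. In the outer range $\int\St\,d\omega\le16\epsilon I_0/\pi$, so the Cauchy--Schwarz inequality gives at most $4\sqrt{\epsilon/\pi}$. We multiply the sum by $\sqrt{8\epsilon}$ and note that $5\sqrt{8/\pi}<8$. Thus
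\begin{equation}
\boxed{\int|S-S_0-\St|\,d\omega\le\frac{\epsilon}{1-4\epsilon}\Big(24+\frac8\pi\ln\frac1{2\epsilon}\Big)} \label{integrated}
\end{equation}
The elastic line is given exactly by Eq.~(\ref{sumrule}). Hence Eq.~(\ref{integrated}) bounds the error in the fraction of the light transmitted by any spectral filter.

\subsubsection{Optimality}
We take two bright levels with $\Delta=0$ and $\Omega=\Gamma=1$, and let $\kappa=2\gamma_3$ tend to zero. The reference atom is then fixed, and $\epsilon$ is proportional to $\kappa$. As dark levels we choose a cascade of $\ell$ steps, each with the rate $\ell\kappa$, so that $\hat f=[1+s/(\ell\kappa)]^{-\ell}$. We take $\ell$ so large that $|\hat f-e^{-s/\kappa}|\le\kappa$ for $s=-\im\omega$, $|\omega|\le1$.

From Eq.~(\ref{exact2}) and $p=s(1+mn_0)$ we find
\begin{equation*}
\pi(S-S_0-\St)=-\re\frac ms\left[\frac{cn}{1+mn}-\frac{I_0n_0}{1+mn_0}\right].
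\end{equation*}
Here $|m|\le1$ and $|n|\le1/6$ on the imaginary axis. The product $cn=(s+2)^2/[4(s^2+3s+3)^2]$ has the derivative $-1/9$ at $s=0$. The bracket is therefore $s[-1/9+O(|s|+|m|)]$. For $\kappa\le\omega\le1$ we have $|m|\le2\kappa/\omega$ and $\re m=(\kappa/\omega)\sin(\omega/\kappa)+O(\kappa)$, so that
\begin{equation}
S-S_0-\St=\frac{\kappa\sin(\omega/\kappa)}{9\pi\omega}+O\Big(\kappa+\frac{\kappa^2}{\omega^2}\Big).
\end{equation}
The modulus of this error integrates to $(2\kappa/9\pi^2)\ln(1/\kappa)+O(\kappa)$ over this range. Near $\omega=\sqrt\kappa$, where $S_0+\St$ is of order one, it reaches the order $\sqrt\kappa$. Thus neither the order $\sqrt\epsilon$ in Eq.~(\ref{pointwise}) nor the order $\epsilon\ln(1/\epsilon)$ in Eq.~(\ref{integrated}) can be improved.

\section{\label{sec-origin}Physical origin of the additional peak}
In \cite{ek02}, the similarity between coherent and radiative shelving was taken as evidence that the dark periods alone cause the peak. We now make this statement precise in two ways. Subsection \ref{sec-telegraph} admits any weak coupling to the dark levels, and subsection \ref{sec-field} does not use an atomic model at all.

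\subsection{\label{sec-telegraph}Random telegraph model}
Let $\cL_0$ now be any Lindblad generator on the bright levels which relaxes to a unique state $\rho_0$, with $d$, $n_0$, $I_0$ and $S_0$ defined as before. Let $\cL$ be any Lindblad generator on all levels such that $\cW=\cL^*-\cL_0^*$ satisfies
\begin{equation}
\|\cW X\|_\infty\le\lambda\|X\|_\infty\quad\text{for all bright }X, \label{weak}
\end{equation}
in the operator norm. We fix the unit of time and take $0<\lambda\le1/2$. Condition (\ref{weak}) does not restrict the dynamics among the dark levels. It covers the V system of \cite{hp95} at any detuning, with $\lambda$ the sum of the Rabi frequency and the decay rate of the weak transition. Below, all constants $C$ and all $O$ terms depend on $\cL_0$ and $\sigma$ only.

Let $\rho$ be a steady state of $\cL$, and $\alpha=\tr\rho P$. For bright $X$ we can write $X-P\tr\rho_0X=-\cL_0^*Z$ with a bright $Z$ and $\|Z\|_\infty\le C\|X\|_\infty$. As $\tr\rho\cL^*Z=0$, it follows that
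\begin{equation}
|\tr\rho X-\alpha\tr\rho_0X|=|\tr\rho\cW Z|\le C\lambda\|X\|_\infty . \label{close}
\end{equation}

For an operator $A$, let $\mu_A$ be its unnormalized spectrum, that is, the positive measure with
\begin{equation*}
\int e^{-\im\omega t}d\mu_A(\omega)=\tr(\rho A^\dagger e^{t\cL^*}A),\qquad t\ge0 .
\end{equation*}
Its weight in any frequency range is a nonnegative quadratic form in $A$. After smoothing with a Lorentzian of half width $\nu\le1$, it has the density
\begin{equation*}
\|A\|_s^2=\frac1\pi\re\tr[\rho A^\dagger(s-\cL^*)^{-1}A],\quad s=\nu-\im\omega .
\end{equation*}
Thus $\|\cdot\|_s$ is a seminorm, and $\int\|A\|_s^2\,d\omega\le\|A\|_\infty^2$.

We split $\sigma=dP+\tilde\sigma$ and first determine $\mu_{\tilde\sigma}$. The operator $\tilde\sigma_t=e^{t\cL_0^*}\tilde\sigma$ decays exponentially. Its Laplace transform $Y_s$ obeys $(s-\cL^*)Y_s=\tilde\sigma-\cW Y_s$. By Eqs.~(\ref{weak}) and (\ref{close}),
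\begin{align*}
&\pi\|\tilde\sigma-\cW Y_s\|_s^2=\re\tr[\rho Y_s^\dagger(\nu-\cL^*)Y_s]\\
&\qquad=\alpha\re\tr[\rho_0Y_s^\dagger(\nu-\cL_0^*)Y_s]+O(\lambda\|Y_s\|_\infty^2).
\end{align*}
The first term in the last line is $\pi\alpha n_0$ times the smoothed spectrum $S_0$. The second integrates to $O(\lambda)$, because $\|Y_s\|_\infty\le C/(1+|\omega|)$. Furthermore, Minkowski's inequality gives
\begin{equation*}
\Big(\int\|\cW Y_s\|_s^2\,d\omega\Big)^{1/2}\le\int_0^\infty\|\cW\tilde\sigma_t\|_\infty\,dt\le C\lambda .
\end{equation*}
Omitting $\cW Y_s$ thus changes the density by a function whose modulus integrates to $O(\lambda)$. These bounds are uniform in $\nu$. For $\nu\to0$ we obtain, in the total variation norm,
\begin{equation}
\|\mu_{\tilde\sigma}-\alpha n_0S_0\,d\omega\|_{\text{TV}}\le C\lambda . \label{fast}
\end{equation}

Next we show that $\mu_P$ is narrow. From $\cL_0^*P=0$ we get $\|P-e^{t\cL^*}P\|_\infty\le\lambda t$, and hence $\int(1-\cos\omega t)\,d\mu_P\le\lambda t$. Averaging over $0\le t\le2/\eta$ yields
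\begin{equation}
\mu_P(|\omega|\ge\eta)\le2\lambda/\eta . \label{slow}
\end{equation}

It remains to bound the interference term $\mu_\sigma-\mu_{\tilde\sigma}-|d|^2\mu_P$. By the Cauchy--Schwarz inequality, its total variation on a set $J$ is at most $2|d|[\mu_P(J)\mu_{\tilde\sigma}(J)]^{1/2}$. As $S_0$ is bounded, Eq.~(\ref{fast}) gives $\mu_{\tilde\sigma}(|\omega|<2\eta)\le C\eta$ for $\eta\ge\lambda$. We cover the axis by the sets $|\omega|<\lambda$, $|\omega|\ge1$, and $\eta\le|\omega|<2\eta$ with $\eta=\lambda,2\lambda,4\lambda,\ldots\le1$. With Eq.~(\ref{slow}), each set contributes at most $C\sqrt\lambda$. Therefore
\begin{equation}
\big\|\mu_\sigma-\alpha n_0S_0\,d\omega-|d|^2\mu_P\big\|_{\text{TV}}\le C\sqrt\lambda\,\ln\frac1\lambda . \label{general}
\end{equation}

This is the telegraph model: the mean dipole $d$ is switched by the observable $P$. The measure $\mu_P$ consists of $\alpha^2\delta(\omega)$ and the fluctuation spectrum $\mu_{P-\alpha}$, which has the weight $\alpha(1-\alpha)$. If $\lambda\to0$ while $\alpha$ stays away from zero, the narrow component thus has the relative intensity $(1-\alpha)I_0+o(1)$, uniformly in the dark level structure. This proves the subtraction rule of \cite{ek02} in the limit of weak coupling.

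\subsection{\label{sec-field}Dark periods in an arbitrary light beam}
Consider any stationary beam with field operators $[b(t),b^\dagger(t')]=\delta(t-t')$ and finite photon flux $F$. Its elastic fraction is $\Ic=|\la b\ra|^2/F$, and $S$ is the spectrum of $b-\la b\ra$, divided by $F$. For a time window of length $T$ we define
\begin{equation*}
a=\frac1{\sqrt T}\int_0^Tb(t)\,dt,\qquad\delta a=a-\la a\ra .
\end{equation*}
Then $|\la a\ra|^2=FT\Ic$ and $\la\delta a^\dagger\delta a\ra=FTW_T$, where
\begin{equation}
W_T=\int S(\omega)\,\frac{\sin^2(\omega T/2)}{(\omega T/2)^2}\,d\omega
\end{equation}
measures the inelastic intensity within about $1/T$ of the laser frequency.

Let $\Pi_k$ project onto the states with exactly $k$ photons in the window, and let $q_k=\la\Pi_k\ra$ be the counting probabilities. Since $\Pi_0a=\Pi_0a\Pi_1$ and $\|a\Pi_1\|_\infty\le1$, we have $|\la\Pi_0a\ra|\le\sqrt{q_0q_1}$. On the other hand, the Cauchy--Schwarz inequality gives
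\begin{align*}
|\la\Pi_0a\ra-q_0\la a\ra|^2&=|\la(\Pi_0-q_0)\,\delta a\ra|^2\\
&\le q_0(1-q_0)\la\delta a^\dagger\delta a\ra .
\end{align*}
Combining the two estimates, we find for every $T$
\begin{equation}
\boxed{\,\sqrt{(1-q_0)W_T}\ge\sqrt{q_0\Ic}-\sqrt{\frac{q_1}{FT}}\,} \label{universal}
\end{equation}
We have $q_1\le1-q_0$, and the kernel in $W_T$ is at most $\min\{1,4/(\omega T)^2\}$. With $x_+=\max\{x,0\}$, it follows that
\begin{equation}
\int_{-\eta}^{\eta}\!S\,d\omega\ge\left(\sqrt{\frac{q_0\Ic}{1-q_0}}-\frac1{\sqrt{FT}}\right)_+^2-\frac4{(\eta T)^2}. \label{window}
\end{equation}
Long dark periods mean that $q_0$ is still close to the dark fraction $1-\alpha$ for windows with $FT\gg1$. For $\eta T\gg1$, the right hand side then approaches $\Ic(1-\alpha)/\alpha$, which is the telegraph value. A beam with an elastic line and long dark periods therefore always has an inelastic component which is narrow compared to $F$.

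The bound is attained by the three-level atom. Let $\gamma_2,\gamma_3\to0$ at fixed ratio, so that $g(t)\to g_0(t)$ on $[0,T]$, and then let $T\to\infty$. As $g_0(t)\to I_0$ for large $t$, we get $W_T\to I_0-\Ic=\Ic(1-\alpha)/\alpha$. Since $q_0\ge(1-\alpha)e^{-2\gamma_2T}$, Eq.~(\ref{universal}) becomes an equality in this limit.

Equality does not hold in general. Take two copies of the transition $1\leftrightarrow3$ with detunings $\Delta$ and $-\Delta$, which radiate into the same beam, and let $|2\ra$ decay to either ground state with equal probability. This describes a resonance frequency which jumps during the dark periods, a variant of the spectral fluctuations studied in \cite{budini,bm23}. Each emission cycle starts in a ground state, and its waiting time distribution is even in $\Delta$. The entire photon counting statistics is therefore that of the three-level atom. By Eq.~(\ref{initial}), however, the two mean dipoles are proportional to $\Gamma\pm\im\Delta$. In the same limit as before, we find
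\begin{equation}
\Ic\to\frac{\alpha I_0\gamma^2}{\gamma^2+\Delta^2},\quad
W_T\to I_0\Big(1-\frac{\alpha\gamma^2}{\gamma^2+\Delta^2}\Big).
\end{equation}
For $|\Delta|\gg\gamma,\Omega$, almost all of the light is in the narrow inelastic component, even if the dark fraction is small. The statistics of the bright and dark periods thus does not determine the peak. The earlier error bounds do not apply here, because the bright levels forget the sign of the detuning only through the shelving itself.

\section{\label{sec-disc}Discussion and conclusions}
We have derived the narrow shelving peak directly from the master equation. For a driven two-level transition, the dark periods amount to a frequency dependent Rabi frequency in Mollow's formula. The three-level spectrum was previously evaluated from a matrix inverse or approximated for small decay rates \cite{ek02,cb16}. Eqs.~(\ref{width}) and (\ref{weight}) give the exact width and intensity of its peak, and show that the intensity formula of \cite{ek02} holds to leading order only.

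For radiative shelving in larger level schemes, the accuracy of the telegraph spectrum is controlled by the single parameter $\epsilon$. The bright periods must be long compared to the relaxation time of the bright levels, but the dark periods may be short, long, nearly fixed, or spread over many decades. A measured distribution of dark periods can thus be inserted in Eq.~(\ref{tel}) to predict a non-Lorentzian line shape with a known error.

For coherent shelving, we have established the model in the integrated sense of Eq.~(\ref{general}). We do not claim that the rate in this estimate, or the numerical constants in Eqs.~(\ref{pointwise}) and (\ref{integrated}), are optimal. All results concern stationary light and a monochromatic drive, so blinking with an infinite mean dark time is not covered.

Finally, Eq.~(\ref{universal}) identifies the part of the telegraph picture which is independent of the source. It contains only measurable quantities and applies equally to the attenuated beam at a detector. It could therefore be tested by combining photon counting with the heterodyne technique of \cite{bt00}.

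\end{document}
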